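\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of an uncertainty principle]{A short proof of the
uncertainty principle for the Vaserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carroll, Massaneda and Ortega-Cerd\`a bounded from below the product of two
quantities attached to a continuous function with mean zero: the area of its
zero set and the Vaserstein distance between its positive and negative parts.
We prove their inequality in about a page, with the optimal exponent, from the
intermediate value theorem and Fubini's theorem. The case of a compact manifold
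follows by using finitely many charts.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent Think of the zero set of a continuous function as an opaque wall. If
the function is positive at $x$ and negative at $y$, then no point is visible
from both $x$ and $y$. So when $x$ and $y$ lie in the same small cube, half of
that cube is hidden from one of them. A wall of small area can obstruct the view
of only a small volume of points in this way. Hence little mass can be carried
from the positive to the negative side by short moves.

The purpose of this note is to show that this observation is all that is needed
for the uncertainty principle of Carroll, Massaneda and Ortega-Cerd\`a
\cite{CMO}.

Let $V$ be Lebesgue measure and let $f$ be a continuous function on
$\Q=[0,1]^d$ with $\int_\Q f\,dV=0$. We always assume that $f\not\equiv0$.
Put $f^\pm=\max\{\pm f,0\}$ and $Z(f)=f^{-1}(0)$. A \emph{transport plan} for
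$f$ is a positive measure $\rho$ on $\Q\times\Q$ whose marginals are $f^+dV$ and
$f^-dV$. Its total mass is $\|f\|_1/2$. The Vaserstein distance is
\[
W_1(f^+,f^-)=\inf_\rho\int_{\Q\times\Q}|x-y|\,d\rho(x,y),
\]
with $\rho$ ranging over these plans. The inequalities in question have the form
\begin{equation}\label{alpha}
W_1(f^+,f^-)\,\Hd(Z(f))\left(\frac{\|f\|_\infty}{\|f\|_1}\right)^{\alpha}
\gtrsim_d\|f\|_1,
\end{equation}
where $\Hd$ is Hausdorff measure. As $\|f\|_1\le\|f\|_\infty$, they become
stronger when $\alpha$ decreases. Steinerberger \cite{St} obtained $\alpha=1$ in
dimension $2$, and Sagiv and Steinerberger \cite{SS} obtained $\alpha=4-1/d$ in
higher dimensions. The main theorem of \cite{CMO} is \eqref{alpha} with
$\alpha=2-1/d$, and an example in the same paper rules out $\alpha<1$. The
optimal exponent $\alpha=1$ was reached in every dimension by Cavalletti and
Farinelli \cite{CF}, and this is the form that we prove.

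\begin{thm}\label{cube}
Every continuous $f:\Q\to\R$ with mean zero satisfies
\begin{equation}\label{main}
W_1(f^+,f^-)\,\Hd(Z(f))\,\|f\|_\infty\gtrsim_d\|f\|_1^2.
\end{equation}
\end{thm}

The earlier arguments are of three kinds. The one in \cite{CMO} selects cubes by
a stopping time and then applies the Besicovitch covering theorem and the
relative isoperimetric inequality; see \cite{NTV} for a related argument for
sets. The one in \cite{CF} reduces the problem to dimension one by the
localisation theorem of optimal transport. The shortest ones proceed by
smoothing. De Ponti and Farinelli \cite{DF} use the heat flow (see also
\cite{DS}). Candau-Tilh and Goldman \cite[Proposition~2.5]{CG}, for the analogous
inequality for two disjoint sets in $\R^d$, insert a mollified indicator
function in the dual formula for $W_1$. A smoothing proof needs a Lipschitz
estimate for the smoothed function and a bound for the smoothing error by the
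perimeter of $\{f>0\}$. To arrive at \eqref{main}, that perimeter must then be
compared with $\Hd(Z(f))$.

Our proof works with an arbitrary plan and with the set $Z(f)$ itself. It uses
no duality, smoothing, perimeter, covering theorem or isoperimetric inequality,
and of $W_1$ and $\Hd$ it needs only the definitions. Its closest relative is the
argument of \cite{CG}, which also averages over translations at a single scale.
Lemma~\ref{sweep} below is an elementary substitute for the classical bound
$\|\chi_E(\cdot+v)-\chi_E\|_1\le|v|\operatorname{Per}(E)$ used there. The idea
of comparing two points through a third, over which one averages, is borrowed
from the usual proofs of Morrey's inequality and of the pointwise inequalities
for Sobolev functions, see \cite{BH}. Our constant depends on $d$, like that of
\cite{CMO}. We do not recover the dimension-free constants of \cite{CF,DF}, nor
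their statements for the perimeter in non-smooth spaces.

The key estimate, Proposition~\ref{short}, does not require mean zero, so it
can be applied in coordinate charts. This gives the version for manifolds,
\cite[Theorem~2]{CMO}, again with exponent $1$. Distances, volumes and Hausdorff
measures on a manifold are those of its metric.

\begin{thm}\label{manifold}
Let $(M,g)$ be a compact, connected, smooth Riemannian manifold of dimension
$d$, possibly with smooth boundary. Every continuous $f:M\to\R$ with mean zero
satisfies
\[
W_1(f^+,f^-)\,\Hd(Z(f))\,\|f\|_\infty\gtrsim_{(M,g)}\|f\|_1^2.
\]
\end{thm}

Other costs and other norms need only a few more lines. For $p>0$, let
$W_p(f^+,f^-)$ be the infimum of $(\int\dist(x,y)^p\,d\rho)^{1/p}$ over all
transport plans.

\begin{thm}\label{norms}
Let $f$ be as in Theorem~\ref{cube} or Theorem~\ref{manifold}. For
$0<p<\infty$, $1<q\le\infty$ and $1/q+1/q'=1$,
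\[
W_p(f^+,f^-)\,\Hd(Z(f))\left(\frac{\|f\|_q}{\|f\|_1}\right)^{q'}
\gtrsim\|f\|_1^{1/p},
\]
with a constant that depends only on $p$, $q$ and the underlying space.
\end{thm}

For $q=\infty$ and $p\ge1$ this is in \cite{DF}, and for $p=1$ on the circle it
is contained in work of Jiang \cite{J}.

We mention one consequence. Suppose that $M$ has no boundary and that $f$ is
continuous and orthogonal to all eigenfunctions of $-\Delta$ with eigenvalue
less than $L>0$. By \cite[Theorem~3]{CMO}, which we use nowhere else,
$W_1(f^+,f^-)\lesssim L^{-1/2}\|f\|_1$. The case $p=1$, $q=2$ of
Theorem~\ref{norms} then gives
\[
\Hd(Z(f))\gtrsim_{(M,g)}\sqrt L\left(\frac{\|f\|_1}{\|f\|_2}\right)^2.
\]
For a single eigenfunction this is the bound of Hezari and Sogge \cite{HS}.

\section*{Proof of Theorem~\ref{cube}}

We take $\Hd(Z)$ to be the limit, as $\varepsilon\to0$, of the infimum of
$\sum_j(\diam U_j)^{d-1}$ over countable covers of $Z$ by non-empty sets $U_j$
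of diameter at most $\varepsilon$. Other normalisations only change the
constants. There is nothing to prove if $\Hd(Z(f))=\infty$, so from now on we
suppose that it is finite. We write $[x,z]$ for the segment joining $x$ to $z$.

\begin{lemma}\label{sweep}
Let $Z\subset\R^d$ be compact with $\Hd(Z)<\infty$. For every $v\in\R^d$,
\[
V\big(\{x\in\R^d:[x,x+v]\text{ meets }Z\}\big)\le|v|\,\Hd(Z).
\]
\end{lemma}

\begin{proof}
If $U$ has diameter $\delta$, the points $x$ for which $[x,x+v]$ meets $U$ lie
in a rectangular box with one side of length $|v|+\delta$, parallel to $v$, and
$d-1$ sides of length $\delta$. So a cover of $Z$ by sets $U_j$ of diameter at
most $\varepsilon$ bounds the volume in question by
$(|v|+\varepsilon)\sum_j(\diam U_j)^{d-1}$. Take the infimum over covers and let
$\varepsilon\to0$.
\end{proof}

Given a continuous function $f$, call a positive measure $\rho$ on pairs of
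points \emph{$K$-admissible} if $f(x)>0>f(y)$ for $\rho$-almost every $(x,y)$
and the sum of the two marginals of $\rho$ is at most $K\,dV$. The marginals of
a transport plan add up to $|f|\,dV$, so every plan is
$\|f\|_\infty$-admissible.

\begin{prop}\label{short}
If $f:\Q\to\R$ is continuous and $\rho$ is $K$-admissible, then for all $r>0$,
\[
\rho\big(\{|x-y|\le r\}\big)\le2^d\sqrt d\,K\,r\,\Hd(Z(f)).
\]
\end{prop}

\begin{proof}
We prove the bound for the larger set
\[
E_r=\{(x,y)\in\Q\times\Q:|x_i-y_i|\le r\text{ for all }i\}.
\]
Since $E_r=E_1$ for $r\ge1$, we may assume that $r\le1$. Let
\[
s(x)=V\big(\{v\in[-r,r]^d:[x,x+v]\text{ meets }Z(f)\}\big)
\]
be the volume near $x$ that is hidden from $x$. The pairs $(x,v)$ for which
$[x,x+v]$ meets $Z(f)$ form a closed set. By Fubini's theorem and
Lemma~\ref{sweep},
\begin{equation}\label{average}
\int_\Q s\,dV\le\int_{[-r,r]^d}|v|\,\Hd(Z(f))\,dv
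\le(2r)^d\sqrt d\,r\,\Hd(Z(f)).
\end{equation}

Now let $(x,y)\in E_r$ with $f(x)>0>f(y)$. Each pair of coordinates $x_i,y_i$
lies in a subinterval of $[0,1]$ of length $r$, so $x$ and $y$ lie in a cube
$Q\subset\Q$ of side $r$. For every $z\in Q$, the intermediate value theorem
shows that $[x,z]$ or $[y,z]$ meets $Z(f)$. Both $z-x$ and $z-y$ belong to
$[-r,r]^d$, and therefore
\[
r^d=V(Q)\le s(x)+s(y).
\]
Integrating over $E_r$ with respect to $\rho$, we find that
\[
r^d\rho(E_r)\le\int_{\Q\times\Q}\big(s(x)+s(y)\big)\,d\rho(x,y)
\le K\int_\Q s\,dV,
\]
and \eqref{average} finishes the proof.
\end{proof}

To prove the theorem, let $\rho$ be any transport plan, with mass $m=\|f\|_1/2$
and cost $T=\int|x-y|\,d\rho>0$. By Chebyshev's inequality, at least half of
the mass travels a distance at most $r=2T/m$. Proposition~\ref{short} gives
\[
\frac m2\le2^d\sqrt d\,\|f\|_\infty\,\frac{2T}{m}\,\Hd(Z(f)).
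\]
Taking the infimum over $\rho$ yields \eqref{main}, with constant
$2^{-d-4}d^{-1/2}$. \qed

\section*{Proof of Theorem~\ref{manifold}}

We show that if $f:M\to\R$ is continuous and $\rho$ is a $K$-admissible measure
on $M\times M$, then
\begin{equation}\label{shortM}
\rho\big(\{\dist(x,y)\le r\}\big)\lesssim_{(M,g)}K\,r\,\Hd(Z(f)),\qquad r>0.
\end{equation}
The theorem then follows from Chebyshev's inequality exactly as above.

Suppose first that $M$ has no boundary. Any two points $x,y\in M$ lie in the
interior of a common coordinate cube. Indeed, join them by a minimising unit
speed geodesic $\gamma:[0,\ell]\to M$ (with $\ell=0$ if $x=y$), prolong it, and
take a parallel orthonormal frame $\gamma',e_2,\dots,e_d$ along it. The map
\[
(t,u_2,\dots,u_d)\longmapsto
\exp_{\gamma(t)}\big(u_2e_2(t)+\dots+u_de_d(t)\big)
\]
is injective on the compact segment $[0,\ell]\times\{0\}$ and has invertible
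differential there. It is therefore a diffeomorphism on a neighbourhood of some
box $[-\varepsilon,\ell+\varepsilon]\times[-\varepsilon,\varepsilon]^{d-1}$,
which we identify with $\Q$ by an affine map.

By compactness of $M\times M$, there are finitely many such maps
$\Phi_1,\dots,\Phi_N:\Q\to M$, independent of $f$, with
\[
M\times M=\bigcup_{j=1}^N\Phi_j(\Q)\times\Phi_j(\Q).
\]
They are bi-Lipschitz onto their images, with a common constant $\Lambda$.
Restrict $\rho$ to $\Phi_j(\Q)\times\Phi_j(\Q)$ and pull it back to a measure
$\rho_j$ on $\Q\times\Q$. Then $\rho_j$ is $\Lambda^dK$-admissible for
$f\circ\Phi_j$, and
\[
\Hd(Z(f\circ\Phi_j))\le\Lambda^{d-1}\Hd(Z(f)).
\]
Since
\[
\rho\big(\{\dist(x,y)\le r\}\big)
\le\sum_{j=1}^N\rho_j\big(\{|x-y|\le\Lambda r\}\big),
\]
Proposition~\ref{short} gives \eqref{shortM}.

If $M$ has a boundary, give its double any smooth metric, extend $f$ to the
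double by reflection, and leave $\rho$ on the first copy of $M$. On each copy
the new metric is comparable to $g$. Thus distances between points of $M$, the
admissibility constant and the measure of the zero set grow by at most a fixed
factor, and \eqref{shortM} for the double implies \eqref{shortM} for $M$. \qed

\section*{Proof of Theorem~\ref{norms}}

By homogeneity we may assume that $\|f\|_1=1$. Put $K=(4\|f\|_q^q)^{1/(q-1)}$ if
$q<\infty$, so that
\[
\int_{\{|f|>K\}}|f|\,dV\le K^{1-q}\|f\|_q^q=\frac14.
\]
If $q=\infty$, put $K=\|f\|_\infty$, and this integral vanishes. In both cases
$K$ is a constant multiple of $\|f\|_q^{q'}$.

Let $\rho$ be a transport plan, and let $T=\int\dist(x,y)^p\,d\rho$. Discard the
pairs for which $|f(x)|>K$ or $|f(y)|>K$. What remains of $\rho$ is
$K$-admissible and has mass at least $1/2-1/4=1/4$. By Chebyshev's inequality,
the mass that travels further than $r=(8T)^{1/p}$ is at most $1/8$. Hence
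Proposition~\ref{short}, or \eqref{shortM} on a manifold, gives
\[
\frac18\lesssim K\,(8T)^{1/p}\,\Hd(Z(f)).
\]
Taking the infimum over $\rho$ completes the proof. \qed

\end{document}
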